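# A short proof of the lifting theorem for threefolds in $\mathbb P^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezzetti proved that an integral threefold of degree $d>\sigma^2-2\sigma+4$ in $\mathbb P^5$ lies on a hypersurface of degree $\sigma$, where $\sigma>5$ is the least degree of an equation of its general hyperplane section. We give a short proof that uses no focal systems, no classification of linear series and no liaison. It works for every $\sigma$, shows that every equation of degree $\sigma$ lifts, and covers curves in $\mathbb P^3$ and surfaces in $\mathbb P^4$ at the same time.

## Introduction

The ground field is algebraically closed of characteristic $0$. Consider an integral non-degenerate variety $X\subset\mathbb P^{r+2}$ of dimension $r$ and degree $d$, and a general hyperplane section $Y=X\cap H$. Write $\sigma$ for the least degree of a non-zero form on $H$ vanishing on $Y$. The lifting problem asks when such a form extends to a form vanishing on $X$. Put
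$$f_r(t)=t^2-(r-1)t+\binom r2+1=\binom{t+1}2+\binom{t+1-r}2+1,$$
where $\binom k2=k(k-1)/2\ge 0$ for every integer $k$. In particular,
$$f_1(t)=t^2+1,\qquad f_2(t)=t^2-t+2,\qquad f_3(t)=t^2-2t+4 .$$

Mezzetti [M] conjectured that $X$ lies on a hypersurface of degree $\sigma$ as soon as $d>f_r(\sigma)$. For $r=1$ this is Laudal's lemma ([L], [GP]), and for $r=2$ it is proved in [MR] and [M]. The main result of [M], Theorem 4.10, is the case $r=3$, $\sigma>5$. It also asserts that all the equations of degree $\sigma$ lift in certain cases where there are two or three of them. We prove the following statement, which contains these results (Theorem 3.1).

> *If $r\le 3$ and $d>f_r(\sigma)$, then every form of degree $\sigma$ on $H$ vanishing on $Y$ is the restriction of a form vanishing on $X$.*

The proof in [M] has three stages. The first bounds the dimension of a focal linear system from below. The second classifies linear series of almost maximal dimension on plane curves. The third treats the resulting cases by liaison and further focal computations.

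We replace all three by a count. Suppose that an equation fails to lift to a threefold $X$. After an easy reduction, each of the three hyperplane sections leading from $X$ to a finite set $\Gamma\subset\mathbb P^2$ creates a new equation of degree $\sigma$. If $\Gamma$ has at least four such equations, its Hilbert function bounds $d$. If it has exactly three, the curve section of $X$ has exactly two. We show that this forces a minimal syzygy of degree $\sigma+2$ for $\Gamma$: without one, three $2\times2$ minors would give three independent equations of the curve. This syzygy again bounds $d$. Besides basic cohomology, the only results quoted are Bertini's theorem, the uniform position theorem and the Hilbert–Burch theorem.

Several ingredients come from earlier work, although we prove them here. Relating lifting to the syzygies of $\Gamma$ is Strano's method for curves [St], and Lemma 1.2 is a form of the socle lemma of Strano and of Huneke and Ulrich [HU]. Proposition 2.1 is a variant of the connectedness of the numerical character [GP2], obtained by a standard block-matrix argument (compare [Sa]). Non-liftable equations, or "sporadic zeros", are followed through successive sections by Tortora [T], who proves a special case of the conjecture in arbitrary dimension; see also [B] for surfaces. The step added here is Lemma 1.3 and its use in the last case of the count. In Tortora's terminology, it shows that the sporadic zero of the curve section is automatically primitive.

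For further work on the lifting problem see [CC], [V] and, for locally Cohen–Macaulay varieties, [R]. We have not compared our argument with the full texts of these papers or of [T], and we claim no priority for removing the hypothesis $\sigma>5$.

Section 1 contains two lemmas on the first cohomology of an ideal sheaf. Section 2 bounds the number of points of a plane section, and Section 3 proves the theorem.

## 1. Socle elements and hyperplane sections

For a closed subscheme $Z\subset\mathbb P^N$, $N\ge2$, put
$$M(Z)=\bigoplus_j H^1(\mathcal I_Z(j)).$$
This is a graded module over the polynomial ring, and $M(Z)_j$ is the quotient of $H^0(\mathcal O_Z(j))$ by the restrictions of the forms of degree $j$. A *socle element* is a non-zero homogeneous element killed by every linear form.

Let $Z$ be integral of positive dimension, so that $M(Z)$ vanishes in negative degrees. Let $Z'$ be its section by a hyperplane $\ell=0$ not containing it, regarded as a subscheme of that hyperplane. The restriction sequence gives the exact sequence
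$$0\to H^0(\mathcal I_Z(t-1))\to H^0(\mathcal I_Z(t))\to H^0(\mathcal I_{Z'}(t))\to M(Z)_{t-1}\xrightarrow{\ \ell\ }M(Z)_t\to M(Z')_t. \tag{1.1}$$
In particular, $M(Z)/\ell M(Z)$ is a submodule of $M(Z')$.

**1.2. Lemma** (see [St], [HU]). *Fix $t$ and let $\ell$ be general. If $\ell\colon M(Z)_{t-1}\to M(Z)_t$ is not injective, then $M(Z')$ has a socle element of degree at most $t-1$.*

*Proof.* Write $M=M(Z)$. Let $N_j$ be the kernel of $\ell^{\,t-j}\colon M_j\to M_t$ for $j<t$, and let $N_j=0$ for $j\ge t$.

Take $u\in N_j$ with $0\le j<t$, put $e=t-j$, and let $x$ be a linear form. Since $\ell$ is general, the map $(\ell+\varepsilon x)^e\colon M_j\to M_t$ has constant rank near $\varepsilon=0$. Hence $u$ extends to a family $u(\varepsilon)$, regular near $0$, with $(\ell+\varepsilon x)^eu(\varepsilon)=0$. Differentiating at $0$ gives
$$\ell^{\,e-1}\bigl(e\,xu+\ell\,u'(0)\bigr)=0 .$$
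As the characteristic is $0$, it follows that $xu\in N_{j+1}+\ell M_j$.

Thus the image of $N=\bigoplus N_j$ in $M/\ell M\subset M(Z')$ is a submodule, and it vanishes in degrees $\ge t$. This image is not zero. Indeed, $N_{t-1}\neq0$, and a non-zero element of $N$ of least degree cannot be of the form $\ell v$, because $v$ would lie in $N$. Any non-zero element of top degree in the image is a socle element. $\square$

The next lemma produces equations from a class killed by only three linear forms. Minors of the same shape occur in [GP] and [M].

**1.3. Lemma.** *Let $C\subset\mathbb P^3$ be an integral non-degenerate curve. If a non-zero element $b\in M(C)_{t-2}$ is killed by a three-dimensional space $U$ of linear forms, then $h^0(\mathcal I_C(t))\ge3$.*

*Proof.* Represent $b$ by $g\in H^0(\mathcal O_C(t-2))$. There are forms $P_x$ of degree $t-1$, depending linearly on $x\in U$, with $P_x|_C=xg$. They define a linear map
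$$\textstyle\bigwedge^2U\to H^0(\mathcal I_C(t)),\qquad x\wedge y\mapsto xP_y-yP_x .$$
We show that it is injective. Since $\dim U=3$, every non-zero element of $\bigwedge^2U$ has the form $x\wedge y$ with $x,y$ independent. If $xP_y=yP_x$, then $P_x=xA$ for some form $A$, so $x(g-A|_C)=0$. Since $C$ is integral and non-degenerate, $g=A|_C$. This means $b=0$, a contradiction. $\square$

## 2. Syzygies of a general plane section

Let $\Gamma\subset\mathbb P^2$ be a general plane section of an integral non-degenerate curve of degree $d$ in $\mathbb P^3$. Let $s$ be the least degree of a plane curve containing $\Gamma$, and put $n=h^0(\mathcal I_\Gamma(s))$. We use two classical facts.

*Uniform position* [Ha]. Subsets of $\Gamma$ with the same number of points have the same Hilbert function.

*Hilbert–Burch* [E, Chapter 3]. The ideal of $\Gamma$ in the coordinate ring $R$ of the plane has a minimal free resolution
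$$0\to\bigoplus_{j=1}^mR(-b_j)\xrightarrow{\ \Phi\ }\bigoplus_{i=0}^mR(-a_i)\to I_\Gamma\to0,\qquad a_0=s.$$
Up to a non-zero constant, the $i$-th generator is the determinant of $\Phi$ with row $i$ deleted. By minimality, $\Phi_{ij}=0$ unless $b_j>a_i$.

**2.1. Proposition.** *Let $r\ge1$. Then $d\le f_r(s)$ in each of the following cases:*

(a) *$n\ge r+1$;*

(b) *$n=r$, and $M(\Gamma)$ has a socle element of degree $s-1$;*

(c) *$r\le2$, and $M(\Gamma)$ has a socle element of degree at most $s-2$.*

*Proof.* By the second expression for $f_r$, we may assume $d>\binom{s+1}2+1$.

Let $\Phi'$ be $\Phi$ with row $0$ deleted. We first check that the generator $G=\det\Phi'$, of degree $s$, is irreducible. For $e<s$, some $\binom{e+2}2$ points of $\Gamma$ lie on no curve of degree $e$. By uniform position, a curve of degree $e$ therefore contains at most $e(e+3)/2$ points of $\Gamma$. A factorization of $G$ into forms of positive degrees $e$ and $s-e$ would give
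$$d\le \frac{s(s+3)}2-e(s-e)\le\binom{s+1}2+1,$$
contrary to our assumption.

Let $c(t)$ be the first difference of the Hilbert function of $\Gamma$. That function increases strictly until it reaches $d$, so
$$c(t)=t+1\ \ (0\le t<s),\qquad c(s)=s+1-n>0,\qquad d=\binom{s+1}2+\sum_{t\ge s}c(t).$$
Put $\alpha(t)=\#\{i\ge1: a_i\le t\}$ and $\beta(t)=\#\{j: b_j\le t\}$. Then $\alpha(s)=n-1$, and the resolution gives
$$c(t-1)-c(t)=\alpha(t)-\beta(t)\qquad(t\ge s). \tag{2.2}$$

Suppose that $t\ge s$, that $c(t)>0$, and that either $n\ge2$ or $\beta(t+1)>0$. We claim that $\alpha(t)>\beta(t+1)$, or equivalently
$$c(t-1)-c(t)\ \ge\ 1+\#\{j: b_j=t+1\}. \tag{2.3}$$
If $\beta(t+1)=0$, this follows from $\alpha(t)\ge n-1\ge1$. The case $\beta(t+1)=m$ cannot occur: by (2.2), $c$ would be non-decreasing from $t$ on, whereas it is eventually zero. So let $0<\beta(t+1)<m$. The $\beta(t+1)$ columns of $\Phi'$ with $b_j\le t+1$ vanish outside the $\alpha(t)$ rows with $a_i\le t$. If $\alpha(t)\le\beta(t+1)$, then after reordering $\Phi'$ is block triangular, with two square diagonal blocks. Its entries have no constant term, so $G$ is reducible. This contradiction proves the claim.

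Finally, the resolution embeds $M(\Gamma)$ in $\bigoplus_jH^2_*(\mathcal O_{\mathbb P^2}(-b_j))$, and by Serre duality the socle of $H^2_*(\mathcal O_{\mathbb P^2})$ lies in degree $-3$. Hence a socle element of $M(\Gamma)$ of degree $e$ forces $b_j=e+3$ for some $j$.

We can now treat the three cases. Put $q=s+1-r$. We must show that $\sum_{t\ge s}c(t)\le\binom q2+1$.

(a) Here $c(s)\le q-1$, and by (2.3) $c$ then decreases strictly until it vanishes. The sum is at most $\binom q2$.

(b) Here $c(s)=q\ge1$, and some $b_j$ equals $s+2$. By (2.3), $c(s+1)\le\max(q-2,0)$, and $c$ then decreases strictly until it vanishes. The sum is at most $q+\binom{q-1}2=\binom q2+1$.

(c) Here $\beta(s+1)\ge1$. The claim with $t=s$ gives $n-1=\alpha(s)\ge2$, so (a) applies. $\square$

## 3. Lifting theorems

**3.1. Theorem.** *Let $X\subset\mathbb P^{r+2}$ be integral and non-degenerate, of dimension $r\in\{1,2,3\}$ and degree $d$. Let $Y$ be a general hyperplane section, and let $\sigma$ be the least integer with $H^0(\mathcal I_Y(\sigma))\ne0$. If $d>f_r(\sigma)$, then the restriction map*
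$$H^0(\mathcal I_X(\sigma))\to H^0(\mathcal I_Y(\sigma))$$
*is bijective.*

*Proof.* Put $X_r=X$, and let $X_{k-1}\subset\mathbb P^{k+1}$ be the section of $X_k\subset\mathbb P^{k+2}$ by a general hyperplane $\ell_k=0$, so that $X_{r-1}=Y$. By Bertini's theorem, the $X_k$ with $k\ge1$ are integral, and they are non-degenerate. Write $C=X_1$ and $\Gamma=X_0$. Let $s$ be the least degree of a plane curve containing $\Gamma$, and put
$$n_k=h^0(\mathcal I_{X_k}(s)),\qquad K_k=\ker\bigl(\ell_k\colon M(X_k)_{s-1}\to M(X_k)_s\bigr).$$

By (1.1) and induction on $k$, we have $H^0(\mathcal I_{X_k}(t))=0$ for all $t<s$. In particular $s\le\sigma$. The same sequence then shows that restriction is injective in degree $s$, that
$$\dim K_k=n_{k-1}-n_k,$$
and that $\ell_k$ is injective on $M(X_k)_j$ for $j<s-1$. Consequently, for $k\ge1$, a socle element of $M(X_k)$ of degree at most $s-1$ has degree exactly $s-1$ and lies in $K_k$. Lemma 1.2 now yields:
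$$\text{if } k\ge2 \text{ and } K_k\ne0, \text{ then } K_{k-1} \text{ contains a socle element of } M(X_{k-1}). \tag{3.2}$$

We claim that, for $1\le k\le r$,
$$K_k\neq0\quad\Longrightarrow\quad d\le f_k(s). \tag{3.3}$$
If $K_k\ne0$, then $K_1,\dots,K_k$ are all non-zero by (3.2), so $n_0>n_1>\dots>n_k\ge0$. If $n_0\ge k+1$, Proposition 2.1(a) applies. We may therefore assume $n_0=k$, and then $n_i=k-i$ for $0\le i\le k$.

Suppose $k\le2$. Since $K_1\ne0$, Lemma 1.2 gives a socle element of $M(\Gamma)$ of degree at most $s-1$. So Proposition 2.1(b) or (c) applies.

Suppose $k=3$. Then $n_0=3$ and $n_1=2$, so $K_1$ is one-dimensional. By (3.2), it is spanned by a socle element $a$ of $M(C)$. Assume that $a=\ell_1b$ with $b\in M(C)_{s-2}$. For every linear form $x$,
$$\ell_1(xb)=xa=0 .$$
Thus $x\mapsto xb$ maps the four-dimensional space of linear forms on $\mathbb P^3$ to the line $K_1$, and three independent linear forms kill $b$. Lemma 1.3 gives $n_1\ge3$, a contradiction. Therefore $a\notin\ell_1M(C)$, and the image of $a$ in $M(\Gamma)$ is a socle element of degree $s-1$. Proposition 2.1(b) applies, and (3.3) is proved.

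If $s<\sigma$, then $n_{r-1}=0<n_0$, so some $K_k$ is non-zero. Then $K_1\ne0$ by (3.2), and (3.3) gives
$$d\le s^2+1\le(\sigma-1)^2+1\le f_r(\sigma),$$
against the hypothesis. Hence $s=\sigma$. Since $d>f_r(s)$, (3.3) gives $K_r=0$, which is the assertion. $\square$

The cases $r=1$ and $r=2$ give Theorems 4.1 and 4.4 of [M]. The case $r=3$ gives the following.

**3.4. Corollary** (see [M], Theorem 4.10). *Let $X\subset\mathbb P^5$ be an integral non-degenerate threefold of degree $d$, let $S$ be a general hyperplane section, and let $\sigma$ be the least degree of an equation of $S$ in its hyperplane. If $d>\sigma^2-2\sigma+4$, then $X$ lies on a hypersurface of degree $\sigma$. More precisely, every element of $H^0(\mathcal I_S(\sigma))$ lifts to $H^0(\mathcal I_X(\sigma))$.*

**3.5. Remark.** The last sentence of the corollary includes both supplementary assertions of [M, Theorem 4.10], which concern the cases $h^0(\mathcal I_C(\sigma))=h^0(\mathcal I_S(\sigma))=2$ and $h^0(\mathcal I_S(\sigma))=3$.

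## References

[B] P. Bonacini, *On the lifting problem in $\mathbb P^4$ in characteristic $p$*, arXiv:1109.1738.

[CC] L. Chiantini, C. Ciliberto, *A few remarks on the lifting problem*, Astérisque **218** (1993), 95–109.

[E] D. Eisenbud, *The Geometry of Syzygies*, Graduate Texts in Math. **229**, Springer, 2005.

[GP] L. Gruson, Ch. Peskine, *Section plane d'une courbe gauche: postulation*, Progr. in Math. **24**, Birkhäuser, 1982, 33–35.

[GP2] L. Gruson, Ch. Peskine, *Genre des courbes de l'espace projectif*, Lecture Notes in Math. **687**, Springer, 1978, 31–60.

[Ha] J. Harris, *The genus of space curves*, Math. Ann. **249** (1980), 191–204.

[HU] C. Huneke, B. Ulrich, *General hyperplane sections of algebraic varieties*, J. Algebraic Geom. **2** (1993), 487–505.

[L] O. A. Laudal, *A generalized trisecant lemma*, Lecture Notes in Math. **687**, Springer, 1978, 112–149.

[M] E. Mezzetti, *Differential-geometric methods for the lifting problem and linear systems on plane curves*, arXiv:alg-geom/9309005.

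[MR] E. Mezzetti, I. Raspanti, *A Laudal-type theorem for surfaces in $\mathbb P^4$*, Rend. Sem. Mat. Univ. Politec. Torino **48**.

[R] M. Roggero, *Lifting problem in codimension 2 and initial ideals*, 2004, iris.unito.it/handle/2318/102785.

[Sa] T. Sauer, *Smoothing projectively Cohen–Macaulay space curves*, Math. Ann. **272** (1985), 83–90.

[St] R. Strano, *Sulle sezioni iperpiane delle curve*, Rend. Sem. Mat. Fis. Milano **57** (1987), 125–134.

[T] A. Tortora, *On the lifting problem in codimension two*, Le Matematiche **52** (1997), 41–51.

[V] M. Valenzano, *Bounds on the degree of two-codimensional integral varieties in projective space*, J. Pure Appl. Algebra **158** (2001), 111–122.
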